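\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}

\begin{document}

\title{Theorems of Gallai type for hyperplane transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a family of convex compact sets in $\mathbb R^d$ with at most $\nu$ pairwise disjoint members can be pierced by $\lceil \nu/d\rceil+\lceil\log_2 d\rceil$ hyperplanes. The coefficient $1/d$ is best possible, and the additive term is best possible to within $2$. This answers a question of McGinnis and Zerbib. Corollaries are given for partitions of measures by hyperplanes, for the $(p,q)$-problem, and for piercing by spheres and algebraic hypersurfaces.
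\end{abstract}

\subjclass[2020]{52A35, 52C35, 55M20}
\keywords{Borsuk-Ulam theorem, hyperplane transversals, Gallai-type theorems, measure partitions}

\maketitle

\section{Introduction}

We start from the classical theorems that are extended below. All members of the families in this paper are assumed to be non-empty.

\begin{defn}
The \emph{matching number} $\nu(\F)$ of a family $\F$ is the largest number of pairwise disjoint members of $\F$. Sets $L_1,\ldots,L_k$ \emph{pierce} $\F$, if every member of $\F$ meets at least one of them.
\end{defn}

On the line these two notions are related by the following theorem, see~\cite[Theorem~2.10]{mz2024} for example.

\begin{thm*}[Gallai's theorem]
A finite family $\F$ of segments in $\mathbb R$ can be pierced by $\nu(\F)$ points.
\end{thm*}

Projecting to a line, we see that a finite family of convex compact sets in $\mathbb R^d$ with matching number $\nu$ can be pierced by $\nu$ parallel hyperplanes. This uses only one of the $d$ degrees of freedom of each hyperplane. On the other hand, $\nu$ points in general position require $\nu/d$ hyperplanes, so one can hope to gain at most a factor of $d$. Such a gain appears in the hyperplane case of a theorem from~\cite{dol1993}.

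\begin{thm*}[Dol'nikov's theorem]
Let $\F_1,\ldots,\F_d$ be families of convex compact sets in $\mathbb R^d$, each with matching number $1$. Then one hyperplane pierces all these families.
\end{thm*}

An alternative of Borsuk-Ulam type for $d+1$ such families was proved in~\cite{kar2009}. These results do not apply to a general family with a given matching number. Indeed, every finite graph is the intersection graph of convex polytopes in $\mathbb R^3$, and triangle-free graphs have unbounded chromatic number. Hence already for $\nu=2$ the family cannot be divided into a bounded number of pairwise intersecting subfamilies.

In the plane the full gain was obtained in~\cite{zer2023} by means of the KKM theorem.

\begin{thm*}[Zerbib's theorem]
A finite family of convex compact sets in $\mathbb R^2$ with matching number $\nu$ can be pierced by $\lfloor\nu/2\rfloor+1$ lines.
\end{thm*}

By projection, $\lfloor\nu/2\rfloor+1$ hyperplanes suffice in any dimension $d\ge2$, and this seems to be the best general bound known so far. McGinnis and Zerbib~\cite[Question~3.16]{mz2024} asked whether $\nu/d+O(1)$ hyperplanes always suffice. In Section~\ref{results} we answer this question in the affirmative for every $d$, and show that the smallest possible additive term lies between $\log_2 d$ and $\log_2 d+2$.

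The proof is modeled on the following result of~\cite{st1942}.

\begin{thm*}[The ``ham sandwich'' theorem]
Any $d$ absolutely continuous probability measures in $\mathbb R^d$ can be simultaneously bisected by a hyperplane.
\end{thm*}

We bisect matching numbers in place of measures, and we do it repeatedly, as in the partitioning method of Guth and Katz~\cite{gk2015}. Repeated bisection is efficient when $\nu+1$ is a power of two. For other values of $\nu$ the rounding may double the number of hyperplanes, so unequal cuts are needed. But one hyperplane cannot in general cut $d$ measures in prescribed unequal proportions. The known results of this kind assume that the supports are separated~\cite{bhj2008}, or that the measures form a flat family in the sense of~\cite{kar2009}, and no such condition is available here.

The main new step, Lemma~\ref{alternative} in Section~\ref{splitting}, replaces the unequal cut by an alternative that holds without any separation condition. Either the unequal cut is made, or the family falls into two equal parts and the same degree of freedom bisects another family. In both cases the degree of freedom is not wasted.

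\section{Theorems on piercing by hyperplanes}
\label{results}

Everywhere below $d\ge 2$ and $\nu\ge 1$ are integers. The families may be infinite.

\begin{thm}
\label{main}
Let $\F$ be a family of convex compact sets in $\mathbb R^d$ with $\nu(\F)\le\nu$. Then $\F$ can be pierced by
$$
\left\lceil\frac{\nu}{d}\right\rceil+\lceil\log_2 d\rceil
$$
hyperplanes. If $d$ is a power of two, then $\lfloor\nu/d\rfloor+\log_2 d$ hyperplanes suffice.
\end{thm}

For $d=2$ the second claim is Zerbib's theorem.

\begin{defn}
Denote by $h(\nu,d)$ the least $k$ such that every family of convex compact sets in $\mathbb R^d$ with matching number at most $\nu$ can be pierced by $k$ hyperplanes.
\end{defn}

The next theorem collects the lower bounds. They follow from standard examples, and all these examples are finite families.

\begin{thm}
\label{lower}
The following inequalities hold:

1) $h(\nu,d)\ge\lceil\nu/d\rceil$;

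2) $h(\nu,d)\ge\lceil\log_2(\nu+1)\rceil$;

3) $h(\nu,d)\ge\lfloor\nu/d\rfloor+1$, if $d$ is even.
\end{thm}

\begin{cor}
\label{error}
For fixed $d$ the ratio $h(\nu,d)/\nu$ tends to $1/d$ as $\nu\to\infty$. The number
$$
e(d)=\sup_{\nu\ge 1}\left(h(\nu,d)-\frac{\nu}{d}\right)
$$
satisfies $\log_2 d\le e(d)<\log_2 d+2$, and $e(d)=\log_2 d$ if $d$ is a power of two.
\end{cor}

Thus the term $O(1)$ in the question of McGinnis and Zerbib has to depend on the dimension, and the dependence is logarithmic.

We do not find the exact value of $h(\nu,d)$ for large $\nu$ and $d\ge 3$. The upper and lower bounds differ by at most $\lceil\log_2 d\rceil$, and by at most $1$ for $d=4$. They coincide for $d=2$, and also when $d$ is a power of two and $d\le\nu<3d$. In some small cases one can do better than our bound. For example, it is reported in~\cite[Section~3.6]{mz2024} that three planes suffice for polytopes in $\mathbb R^3$ with $\nu=7$.

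The proof uses only the fact that the polynomials of degree at most $1$ form a linear space of dimension $d+1$ containing the constants. So we prove a more general statement. Put
$$
s=\lceil\log_2 d\rceil,\qquad k(\nu,d)=s+\left\lceil\frac{2^s}{d}\left\lfloor\frac{\nu}{2^s}\right\rfloor\right\rceil .
$$

\begin{thm}
\label{functions}
Let $X$ be a topological space, and let $V$ be a $(d+1)$-dimensional linear space of continuous real functions on $X$, containing the constants. Let $\F$ be a family of compact connected subsets of $X$ with $\nu(\F)\le\nu$. Then $\F$ can be pierced by the zero sets of $k(\nu,d)$ nonzero functions from $V$.
\end{thm}

These statements are proved in Section~\ref{proofs}, and their corollaries are given in Sections~\ref{measures} and~\ref{further}.

\section{Some topological preliminaries}

The only topological tool is the following form of the theorem from~\cite{bor1933}.

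\begin{thm*}[The Borsuk-Ulam theorem]
Every continuous odd map $S^d\to\mathbb R^d$ has a zero.
\end{thm*}

\begin{defn}
A set $Z\subseteq S^d$ is called \emph{equatorial}, if there is an open set $U\subset S^d$ such that
$$
U\cap(-U)=\emptyset\quad\text{and}\quad Z\supseteq S^d\setminus\bigl(U\cup(-U)\bigr).
$$
\end{defn}

Informally, the condition of belonging to an equatorial set takes one degree of freedom. The next lemma is a well-known form of the Lyusternik-Schnirelmann theorem; compare the coverings by inessential sets in~\cite[Section~3]{kar2009}.

\begin{lem}
\label{common}
Any $d$ or fewer equatorial subsets of $S^d$ have a common point.
\end{lem}

\begin{proof}
Let $U_1,\ldots,U_r$, $r\le d$, be the corresponding open sets. The function
$$
g_i(x)=\operatorname{dist}(x,S^d\setminus U_i)-\operatorname{dist}(-x,S^d\setminus U_i)
$$
is continuous and odd, positive on $U_i$, and negative on $-U_i$. By the Borsuk-Ulam theorem the functions $g_1,\ldots,g_r$ have a common zero. It lies outside all the sets $U_i\cup(-U_i)$.
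\end{proof}

\section{Splitting families of sets}
\label{splitting}

In this section $X$, $V$, and $\F$ are as in Theorem~\ref{functions}. We fix a Euclidean norm in $V$ and denote its unit sphere by $S^d$. For $\G\subseteq\F$ and $f\in S^d$ put
$$
\G^+(f)=\{A\in\G : f>0\ \text{on}\ A\},\qquad \G^-(f)=\G^+(-f).
$$
These subfamilies have three properties.

1) Every member of $\G$ outside $\G^+(f)\cup\G^-(f)$ meets the zero set of $f$, because it is connected.

2) Every member of $\G^+(f)$ is disjoint from every member of $\G^-(f)$. Hence
\begin{equation}
\label{superadd}
\nu(\G^+(f))+\nu(\G^-(f))\le\nu(\G).
\end{equation}

3) For any integer $a\ge 0$ the set
$$
P(\G,a)=\{f\in S^d : \nu(\G^+(f))\ge a\}
$$
is open. Indeed, if $f$ is positive on $a$ pairwise disjoint compact sets, then so are all the functions of $V$ close to $f$.

\begin{defn}
A \emph{weighted family} is a pair $(\G,w)$, where $\G\subseteq\F$ and $w$ is an integer with $\nu(\G)<w$. The number $w$ is its \emph{weight}, and $w-1$ is its \emph{cost}. The cost of a finite list of weighted families is the sum of their costs.
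\end{defn}

In particular, a family of weight $1$ is empty.

\begin{defn}
A function $f\in S^d$ \emph{splits} $(\G,w)$ \emph{with weights} $(w_1,w_2)$, if $\nu(\G^+(f))<w_1$ and $\nu(\G^-(f))<w_2$. To perform this splitting means to replace $(\G,w)$ by the two weighted families $(\G^+(f),w_1)$ and $(\G^-(f),w_2)$.
\end{defn}

A single family can be split in any proportion.

\begin{lem}
\label{single}
Let $(\G,w)$ be a weighted family, and let $w=w_1+w_2$ with positive integers $w_1,w_2$. Then some $f\in S^d$ splits $(\G,w)$ with weights $(w_1,w_2)$.
\end{lem}

\begin{proof}
The open sets $P(\G,w_1)$ and $-P(\G,w_2)$ are disjoint by~\eqref{superadd}. The first does not contain the negative constant function, and the second does not contain the positive one. Since the sphere is connected, some $f$ belongs to neither of them.
\end{proof}

To treat several families by one function we need two special kinds of splitting.

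\begin{defn}
A function $f$ \emph{halves} $(\G,w)$, if it splits this family with weights $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$, taken in some order. For odd $w=2a+1$ the function $f$ \emph{balances} $(\G,w)$, if
$$
\nu(\G^+(f))=\nu(\G^-(f))=a.
$$
In the latter case it splits the family with weights $(a+1,a+1)$.
\end{defn}

Note that halving decreases the cost by $1$, while balancing preserves it. In both cases the new weights are at most $\lceil w/2\rceil$.

The next lemma is the ``ham sandwich'' step. For $w=2$, together with Lemma~\ref{common}, it gives Dol'nikov's theorem.

\begin{lem}
\label{even}
If $w$ is even, then the functions that halve $(\G,w)$ form an equatorial set.
\end{lem}

\begin{proof}
Put $U=P(\G,w/2)$. By~\eqref{superadd} this open set is disjoint from $-U$. Every $f$ outside $U\cup(-U)$ halves $(\G,w)$.
\end{proof}

For odd $w$ this argument fails, because there is a third open set, consisting of the balancing functions. It is symmetric under $f\mapsto -f$, so the family $\G$ does not assign a sign to its points. We let another family assign the sign there.

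\begin{lem}
\label{alternative}
Let $(\G,v)$ and $(\Hh,u)$ be weighted families, where $v$ is odd and $u$ is even. Then the functions $f\in S^d$ that satisfy one of the following alternatives form an equatorial set:

1) $f$ halves $(\G,v)$;

2) $f$ balances $(\G,v)$ and halves $(\Hh,u)$.
\end{lem}

\begin{proof}
Let $v=2a+1$, so that $\nu(\G)\le 2a$. Consider the open sets
$$
P=P(\G,a+1),\qquad B=P(\G,a)\cap\bigl(-P(\G,a)\bigr),\qquad Q=P(\Hh,u/2).
$$
By~\eqref{superadd} the sets $P$, $-P$, $B$ are pairwise disjoint, every $f\in B$ balances $(\G,v)$, and $Q\cap(-Q)=\emptyset$. Since $B=-B$, the open set
$$
U=P\cup(B\cap Q)
$$
is disjoint from $-U=(-P)\cup\bigl(B\cap(-Q)\bigr)$.

Take any $f\notin U\cup(-U)$. Since $f\notin P\cup(-P)$, both numbers $\nu(\G^+(f))$ and $\nu(\G^-(f))$ are at most $a$. If $f\notin B$, then one of them is less than $a$, and the first alternative holds. If $f\in B$, then $f\notin Q\cup(-Q)$, and the second alternative holds.
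\end{proof}

The case $v=1$ is allowed in this lemma. Then $B=S^d$, and only the second alternative occurs.

Both alternatives decrease the total cost by exactly $1$. We are going to describe the lists of weighted families for which such steps can be continued until the cost vanishes.

\begin{defn}
\emph{Exhaustible} lists of weighted families are defined by induction on the cost. Every list of cost $0$ is exhaustible. A list of cost $c>0$ is exhaustible, if there is an equatorial set $Z$ such that for every $f\in Z$ one can split some members of the list by $f$ and obtain an exhaustible list of cost $c-1$. This operation is called a \emph{step}.
\end{defn}

The union of two exhaustible lists is exhaustible. This follows by induction on the total cost, if we make a step in any of the two lists that has positive cost.

\begin{lem}
\label{pair}
Let $u\ge 1$ be a power of two, and let $1\le v\le u$. Then any list of two weighted families $(\Hh,u)$, $(\G,v)$ is exhaustible.
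\end{lem}

\begin{proof}
We use induction on $u$. For $u=1$ the cost is $0$, so let $u\ge 2$. Consider two auxiliary types of lists, in which $v_1,v_2\le u/2$.

a) Four families of weights $u/2$, $u/2$, $v_1$, $v_2$. This list is a union of two pairs, which are exhaustible by the inductive assumption. Hence it is exhaustible.

b) Three families of weights $u$, $v_1$, $v_2$. By Lemma~\ref{even} the functions halving the first family form an equatorial set. Each of them gives a list of type (a) and decreases the cost by $1$. Hence this list is exhaustible too.

Now return to the given pair. If $v$ is even, we apply Lemma~\ref{even} to $(\G,v)$ and obtain a list of type (b). If $v$ is odd, then $v\le u-1$ and $\lceil v/2\rceil\le u/2$. We apply Lemma~\ref{alternative}, whose first alternative gives a list of type (b), and whose second alternative gives a list of type (a). In all the cases the cost decreases by $1$.
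\end{proof}

\section{Proofs of the theorems on piercing}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{functions}]
Put $D=2^s$ and $m=\lfloor\nu/D\rfloor+1$. Then $D/2<d\le D$, and $(\F,Dm)$ is a weighted family. Starting from it, we choose functions one after another, and split some of the current weighted families by each of them. By the first property in Section~\ref{splitting}, at any moment every member of $\F$ either meets the zero set of a chosen function, or belongs to a current family. So it is sufficient to make all the weights equal to $1$, using
$$
k(\nu,d)=s+\left\lceil\frac{D(m-1)}{d}\right\rceil
$$
functions.

Suppose that $m=1$. For $j=1,\ldots,s$ we let the $j$-th function halve all the $2^{j-1}$ current families. This is possible by Lemmas~\ref{common} and~\ref{even}, since their weights are even and $2^{j-1}\le D/2<d$. After that all the weights equal $1$.

Now let $m\ge 2$. Denote by $u$ the largest power of two that is less than $m$, and put $v=m-u$. Then $1\le v\le u$. By Lemma~\ref{single} the first function can be chosen to split $(\F,Dm)$ with weights $(Du,Dv)$. For $j=2,\ldots,s$ we let the $j$-th function halve all the $2^{j-1}$ current families, as before. Thus after $s$ functions we have the weighted families
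$$
(\Hh_i,2u),\quad(\G_i,2v),\qquad i=1,\ldots,D/2.
$$

We arrange the remaining work in a sequence of $D(m-1)$ operations, divided into $m-1$ rounds of $D$ operations each.

The first round halves the families
$$
\Hh_1,\ \G_1,\ \Hh_2,\ \G_2,\ \ldots,\ \Hh_{D/2},\ \G_{D/2}
$$
in this order. When both $\Hh_i$ and $\G_i$ are halved, we distribute their parts between two lists $\mathfrak L_{2i-1}$ and $\mathfrak L_{2i}$, giving each list one family of weight $u$ and one of weight $v$. By Lemma~\ref{pair} these lists are exhaustible, and each of them has cost $u+v-2=m-2$.

Each of the other $m-2$ rounds makes one step in each of the lists $\mathfrak L_1,\ldots,\mathfrak L_D$, in this order. A list remains exhaustible after a step, and after the last round all the costs are $0$.

By Lemma~\ref{even} and the definition of a step, every operation can be performed by any function from some equatorial set. For an operation of the first round this set is known from the beginning. For the first step in $\mathfrak L_{2i-1}$ or $\mathfrak L_{2i}$, which has number $D+2i-1$ or $D+2i$ in the sequence, it is known as soon as the operations with numbers $2i-1$ and $2i$ are performed. For a later step it is known as soon as the preceding step in the same list is performed. So an operation depends only on operations of earlier rounds, and only on those that stand at least $D-1$ places before it.

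Cut the sequence into consecutive groups of $d$ operations, the last group being possibly shorter. No operation depends on another operation of its group. Indeed, if $d=D$, then the groups are the rounds; and if $d<D$, then the numbers of two operations in one group differ by at most $d-1\le D-2$. Moreover, the operations of one group split different weighted families.

We perform the groups in order. By Lemma~\ref{common} the equatorial sets of a group have a common point, so one function performs all the operations of this group. There are $\lceil D(m-1)/d\rceil$ groups, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{functions} to the space of polynomials of degree at most $1$ on $\mathbb R^d$. The zero set of a nonzero polynomial in this space is a hyperplane or is empty. Since $2^s\lfloor\nu/2^s\rfloor\le\nu$, we have
$$
k(\nu,d)\le\left\lceil\frac{\nu}{d}\right\rceil+s.
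$$
If $d=2^s$, then $k(\nu,d)=\lfloor\nu/d\rfloor+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For the first inequality take $\nu$ points, no $d+1$ of which lie in a hyperplane.

For the other two fix $k\ge 0$ and take a set $Y$ of $N>kd(\nu+1)$ points, no $d+1$ of which lie in a hyperplane. Let $\F$ consist of the convex hulls of those subsets of $Y$ that have more than $N/(\nu+1)$ points. Then $\nu(\F)\le\nu$.

Consider any $k$ hyperplanes. They cut $\mathbb R^d$ into open convex cells, and at least $N-kd$ points of $Y$ lie in these cells. If at most $\nu$ cells meet $Y$, then one of them contains at least
$$
\frac{N-kd}{\nu}>\frac{N}{\nu+1}
$$
points of $Y$, and $\F$ is not pierced. The number of cells is at most $2^k$. Hence $2^k\le\nu$ implies $h(\nu,d)>k$, which is the second inequality.

If $d=2l$, choose $Y$ on the closed curve $(\cos t,\sin t,\ldots,\cos lt,\sin lt)$. A hyperplane meets this curve in at most $d$ points. So $k\ge1$ hyperplanes cut it into at most $kd$ connected parts, and at most $kd$ cells meet $Y$. Hence $kd\le\nu$ implies $h(\nu,d)>k$, which is the third inequality.
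\end{proof}

\begin{proof}[Proof of Corollary~\ref{error}]
The limit follows from Theorems~\ref{main} and~\ref{lower}. Theorem~\ref{main} also gives
$$
e(d)\le\frac{d-1}{d}+\lceil\log_2 d\rceil<\log_2 d+2,
$$
and $e(d)\le\log_2 d$ when $d$ is a power of two.

For the lower bound take $\nu=2^s$ and put $x=2^s/d\in[1,2)$. By Theorem~\ref{lower} we have $h(\nu,d)\ge s+1$. Therefore
$$
e(d)\ge s+1-x=\log_2 d+(\log_2 x+1-x)\ge\log_2 d,
$$
since the concave function $\log_2x+1-x$ vanishes at both ends of the segment $[1,2]$.
\end{proof}

\section{Cutting measures into small parts by hyperplanes}
\label{measures}

By the \emph{cells} of a finite set of hyperplanes we mean the connected components of the complement to their union.

\begin{cor}
\label{smallparts}
Let $\mu_1,\ldots,\mu_m$ be Borel probability measures in $\mathbb R^d$, let $p_1,\ldots,p_m\ge 2$ be integers, and put $\nu=\sum_{i=1}^m(p_i-1)$. Then there exist
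$$
k(\nu,d)\le\left\lceil\frac{\nu}{d}\right\rceil+\lceil\log_2 d\rceil
$$
hyperplanes such that $\mu_i(C)\le 1/p_i$ for every cell $C$ and every $i$. For some measures at least $\lceil\nu/d\rceil$ hyperplanes are necessary.
\end{cor}

\begin{proof}
Let $\F_i$ be the family of convex compact sets $A$ with $\mu_i(A)>1/p_i$. Then $\nu(\F_i)\le p_i-1$, so the union of these families has matching number at most $\nu$. Pierce it by $k(\nu,d)$ hyperplanes, using Theorem~\ref{functions}. A cell is an increasing union of convex compact sets. Hence a cell with $\mu_i(C)>1/p_i$ would contain a member of $\F_i$, which is impossible.

The lower bound is the argument of Avis~\cite{avis1984} and Ramos~\cite{ram1996}. Let $\mu_i$ be the image of the uniform measure on the interval $(i-1,i)$ under the map $t\mapsto(t,t^2,\ldots,t^d)$. The $i$-th arc of this curve has to be cut in at least $p_i-1$ points, while a hyperplane meets the curve in at most $d$ points.
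\end{proof}

The Gr\"unbaum-Hadwiger-Ramos problem asks when $k$ hyperplanes can cut each of $m$ measures into $2^k$ equal parts. The above lower bound with $p_i=2^k$ is the Ramos condition $kd\ge m(2^k-1)$. Corollary~\ref{smallparts} shows that under this condition $k+\lceil\log_2 d\rceil$ hyperplanes always cut all the measures into parts of size at most $2^{-k}$.

Some additional hyperplanes may indeed be needed. Sober\'on~\cite{sob2026} constructed a smooth positive density in $\mathbb R^4$ that cannot be cut into $16$ equal parts by four hyperplanes. By the proof above, this gives $h(15,4)\ge 5$. So $h(15,4)=5$, and the bound of Theorem~\ref{main} is attained in a case where it exceeds all the bounds of Theorem~\ref{lower}.

\section{Further theorems of Gallai type}
\label{further}

The following condition goes back to~\cite{hd1957}.

\begin{defn}
Let $p\ge q\ge 2$. A family with at least $p$ members has the \emph{$(p,q)$-property}, if among any $p$ of its members some $q$ have a common point.
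\end{defn}

For piercing by hyperplanes, Theorem~\ref{main} solves the $(p,q)$-problem in the whole range of parameters, up to an additive term that depends only on the dimension.

\begin{cor}
A family of convex compact sets in $\mathbb R^d$ with the $(p,q)$-property can be pierced by
$$
\left\lceil\frac{p-q+1}{d}\right\rceil+\lceil\log_2 d\rceil
$$
hyperplanes. For some such families $\lceil(p-q+1)/d\rceil$ hyperplanes are necessary.
\end{cor}

\begin{proof}
Suppose there are $p-q+2$ pairwise disjoint members, and add any $q-2$ other members to them. Any $q$ of these $p$ sets include two disjoint ones, which contradicts the $(p,q)$-property. So the matching number is at most $p-q+1$, and Theorem~\ref{main} applies.

For the second claim take $p-q+1$ points in general position, together with $q-1$ distinct balls containing all these points.
\end{proof}

Now we apply the same method to other spaces of functions.

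\begin{cor}
A family of compact connected sets in $\mathbb R^n$ with matching number at most $\nu$ can be pierced by
$$
\left\lceil\frac{\nu}{n+1}\right\rceil+\lceil\log_2(n+1)\rceil
$$
sets, each of which is a sphere or a hyperplane. The coefficient $1/(n+1)$ is best possible.
\end{cor}

\begin{proof}
Apply Theorem~\ref{functions} with $d=n+1$ to the linear span of $1,x_1,\ldots,x_n,|x|^2$. The zero set of a nonzero function in this span is contained in a sphere or in a hyperplane. For the last claim take $\nu$ points, no $n+2$ of which lie on a sphere or in a hyperplane.
\end{proof}

The last statement is a version of the polynomial partition of~\cite{gk2015} for matching numbers. It needs only Lemmas~\ref{common} and~\ref{even}.

\begin{thm}
For every $n$ there is a constant $C(n)$ such that any family $\F$ of compact connected sets in $\mathbb R^n$ with $\nu(\F)\le\nu$ is pierced by the zero set of one nonzero polynomial of degree at most $C(n)\nu^{1/n}$. The exponent $1/n$ is best possible.
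\end{thm}

\begin{proof}
Choose $t$ with $2^{t-1}\le\nu<2^t$, and start from the weighted family $(\F,2^t)$. At the stage $j=0,\ldots,t-1$ we have $2^j$ families of even weight $2^{t-j}$. Put $r_j=\lceil n2^{j/n}\rceil$. The polynomials of degree at most $r_j$ form a space of dimension
$$
\binom{n+r_j}{n}\ge\left(1+\frac{r_j}{n}\right)^n>2^j.
$$
By Lemmas~\ref{common} and~\ref{even}, some nonzero polynomial in this space halves all the current families. After the last stage all the weights equal $1$. So the zero set of the product of the chosen polynomials pierces $\F$, and the degree of this product is at most
$$
\sum_{j=0}^{t-1}2n\,2^{j/n}\le\frac{2n}{1-2^{-1/n}}\,\nu^{1/n}.
$$

Finally, a nonzero polynomial of degree $r$ can vanish at $\nu$ generic points only if $\binom{n+r}{n}>\nu$, so the exponent cannot be decreased.
\end{proof}

\end{document}
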